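\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\diag}{diag}

\title[The Riccati Recursion of LQ Games]{Linear-Quadratic Dynamic Games: Convergence and Undecidability of the Riccati Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the feedback Nash equilibrium of a discrete-time linear-quadratic game as the horizon tends to infinity. It has been an open problem to say when the associated Riccati recursion converges. We first prove that it always converges when the state is one-dimensional, for any number of players and any terminal costs. We then construct a fixed two-player game for which convergence, as a function of the terminal costs, is undecidable. In this game the equilibrium is unique for every horizon, the value matrices are bounded, and the closed loop is stable. The construction splits the value matrices into their mean over the players and their deviation from it. We also give an exact cycle in dimension two and a chaotic recursion in dimension four.
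\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Linear-Quadratic (LQ) games are a basic model of strategic interaction over time, and a benchmark for multi-agent reinforcement learning. On a finite horizon, their \emph{feedback Nash equilibrium} is obtained by backward induction, which takes the form of a coupled \emph{Riccati recursion}. Infinite-horizon equilibria are commonly sought by running this recursion for a long time. With a single player the procedure is sound, since the recursion converges under stabilizability and detectability. In this paper, we ask when it converges with several players.

The passage to the infinite horizon is a classical difficulty in game theory, see \cite{BO,PO}. Weeren, Schumacher and Engwerda \cite{WSE} proved convergence for scalar two-player games in continuous time. In discrete time, Salizzoni, Hall and Kamgarpour \cite{SHK} ask explicitly which asymptotic behaviors are possible and when the recursion converges. They identify its fixed points with stationary equilibria and show that its cycles are periodic equilibria. Their simulations converge in every scalar instance, and display cycles and bounded non-convergent orbits in higher dimension. They leave both observations without proof.

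Other recent works treat particular regimes or related notions. Finite-horizon approximations are analyzed in \cite{HYMM}, in particular where the Riccati map is a contraction. Stationary equilibria of scalar games are characterized in \cite{CBZ}. The paper \cite{VLM} solves the infinite-horizon problem for players who are sufficiently robust to each other's deviations, and \cite{SHNK} gives non-convergent examples for the recursion of open-loop equilibria. Policy gradient methods can also fail to converge \cite{MRJS}. To our knowledge, none of these works proves the scalar observation of \cite{SHK} or addresses whether a general criterion can exist.

Our starting point is an idea of Carmona, Lauri\`ere and Tan \cite{CLT}. In a cooperative LQ mean-field problem, they split the state into its conditional mean and the deviation from that mean. This yields two independent regulators, which they analyze by gradient domination. We apply the same split to the value matrices of two competing players. The dynamics then depend on the mean alone, and the deviation obeys a linear recursion given the mean. One coupling survives: the square of the deviation enters the mean. We show that this term is enough to carry out arbitrary computations.

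\vskip 6pt
Our contributions are of two kinds.
\begin{itemize}
\item First, we prove that the recursion of every scalar game converges (Theorem~\ref{thm:scalar}). The players interact through one aggregate, which gives the recursion a potential. The {\L}ojasiewicz inequality then plays the role of gradient domination. The result fails in dimension two (Section~\ref{sec:examples}).
\item Second, we prove that convergence is undecidable for two players with identical actuators and identical control costs (Theorem~\ref{thm:undecidable}). Hence no necessary and sufficient condition for convergence can be checked by an algorithm. Even in the convergent cases, the horizon needed to approach the limit has no computable bound.
\end{itemize}

Several tools come from elsewhere. The potential is of Cohen--Grossberg type \cite{CG}, and the argument for convergence to a single point is that of \cite{AMA}. The encoding of registers by prime powers is Minsky's \cite{Min}. The simulation of counters by a smooth recurrent network goes back to Kilian and Siegelmann \cite{KS}, and the use of difference quotients of an activation function is standard \cite{Pin}. Undecidability is known for saturated linear systems \cite{BBKT} and for replicator dynamics \cite{AFP}.

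Our undecidable game has a large dimension, which we do not estimate, and the proof relies on exact rational data. We do not treat continuous time.

\vskip 6pt\noindent
\textbf{Notation used throughout.} We write $U\succeq0$ and $U\succ0$ for positive semi-definite and positive definite matrices, $\|U\|$ for the spectral norm, and $|x|$ for the Euclidean norm. The symbols $\diag$ and $\bigoplus$ denote block-diagonal matrices, whose blocks may be rectangular. The $j$-th iterate of a map $\Phi$ is $\Phi^j$.

\section{\textbf{Models}}

\subsection{The game and its Riccati recursion}

There are $N$ players, and the state $X_k\in\RR^d$ satisfies
\[
X_{k+1}=AX_k+\sum_{i=1}^N B_iu^i_k+w_{k+1},
\]
where the noise is i.i.d., centered and square integrable. In the game of horizon $t$, player $i$ minimizes
\[
\mathbb E\Big[\sum_{k=0}^{t-1}\big(X_k^\top Q_iX_k+(u_k^i)^\top R_iu_k^i\big)+X_t^\top P^i_0X_t\Big].
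\]

\begin{assumption}\label{as}
For every $i$, we have $Q_i\succ0$, $R_i\succ0$, $P_0^i\succeq0$ and $B_i\ne0$.
\end{assumption}

Let $P_t=(P_t^1,\dots,P_t^N)$ be the value matrices when $t$ steps remain. One step earlier, feedback laws $u^i=-K^i_tX$ are in equilibrium if and only if $R_iK_t^i=B_i^\top P_t^iT_t$ for all $i$, where $T_t=A-\sum_jB_jK_t^j$ is the closed-loop matrix. With $S_i=B_iR_i^{-1}B_i^\top$, this gives the Riccati recursion
\begin{equation}\label{eq:ric}
T_t=\Big(I+\sum_jS_jP_t^j\Big)^{-1}A,\qquad
P^i_{t+1}=Q_i+T_t^\top\big(P_t^i+P_t^iS_iP_t^i\big)T_t .
\end{equation}
When the inverse exists at every step, the feedback Nash equilibrium exists and is unique for every horizon \cite[Corollary 6.1]{BO}. The fixed points of \eqref{eq:ric} are exactly the stationary linear equilibria of the long-run average game \cite[Proposition 1]{SHK}. In a stabilizable game, its cycles are periodic equilibria \cite[Theorem 1]{SHK}.

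\subsection{Well-posedness}

Assumption~\ref{as} is in force from now on.

\begin{lemma}\label{lem:wp}
If $d=1$, or if $S_1=\dots=S_N$, then \eqref{eq:ric} is well defined for all $t$.
\end{lemma}

\begin{proof}
If all $P_t^j\succeq0$, then in both cases $\sum_jS_jP^j_t$ has nonnegative eigenvalues. The inverse therefore exists, and $P^i_{t+1}\succeq Q_i$.
\end{proof}

\subsection{Mean and deviation for two players}

Suppose that $N=2$ and $S_1=S_2=S$. Write $P^{1}=\bar P+\tilde P$ and $P^2=\bar P-\tilde P$, and define $\bar Q,\tilde Q$ in the same way. The half-sum and half-difference of \eqref{eq:ric} read
\begin{align}
T_t&=(I+2S\bar P_t)^{-1}A,\label{eq:T}\\
\bar P_{t+1}&=\bar Q+T_t^\top\big(\bar P_t+\bar P_tS\bar P_t+\tilde P_tS\tilde P_t\big)T_t,\label{eq:mean}\\
\tilde P_{t+1}&=\tilde Q+T_t^\top\big(\tilde P_t+\bar P_tS\tilde P_t+\tilde P_tS\bar P_t\big)T_t.\label{eq:dev}
\end{align}
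The term $\tilde PS\tilde P$ is the cost of the efforts that the two players spend cancelling each other.

\section{\textbf{Analysis of the Scalar Game}}

This section proves the following result.

\begin{theorem}\label{thm:scalar}
Let $d=1$. For any number of players and any terminal costs, $P_t$ converges to the value of a stationary Nash equilibrium.
\end{theorem}

\subsection{A potential for the recursion}

Set $p_i=S_iP^i$ and $q_i=S_iQ_i>0$. One step of \eqref{eq:ric} is the map $p\mapsto p^+$ given by
\begin{equation}\label{eq:scalar}
p_i^+=q_i+\lambda\,p_i(1+p_i),\qquad \lambda=\frac{A^2}{(1+\sum_jp_j)^2}.
\end{equation}
It sends the nonnegative orthant into the compact box $\mathcal K=\prod_i[q_i,q_i+A^2]$. On the positive orthant, define the analytic function
\[
V(p)=\frac{A^2}{1+\sum_jp_j}+\sum_i\int_1^{p_i}\frac{x-q_i}{x(1+x)}\,dx .
\]

\begin{proposition}\label{prop:potential}
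There is $c>0$ such that, for all $p\in\mathcal K$,
\[
V(p)-V(p^+)\ge c\,|p^+-p|^2\qquad\text{and}\qquad c\,|\nabla V(p)|\le|p^+-p|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scalar}, $\partial_iV(p)=(p_i-p_i^+)/(p_i(1+p_i))$, which gives the second inequality.

For the first, the Cauchy--Schwarz inequality gives $(1+\sum p_i)^2\le(1+\sum p_i^+)(1+\sum p_i^2/p_i^+)$. Hence
\[
\frac{A^2}{1+\sum p_i}-\frac{A^2}{1+\sum p_i^+}\ \ge\ \lambda\sum_i\Big(p_i-\frac{p_i^2}{p_i^+}\Big)
=\sum_i\frac{1-q_i/p_i^+}{1+p_i}\,(p_i^+-p_i),
\]
where the equality uses $\lambda p_i=(p_i^+-q_i)/(1+p_i)$. Therefore
\begin{align*}
V(p)-V(p^+)&\ge\sum_i\int_{p_i}^{p_i^+}\Big(\frac{1-q_i/p_i^+}{1+p_i}-\frac{1-q_i/x}{1+x}\Big)dx\\
&=\sum_i\int_{p_i}^{p_i^+}\Big(\frac{(1-q_i/p_i^+)(x-p_i)}{(1+p_i)(1+x)}+\frac{q_i(p_i^+-x)}{p_i^+x(1+x)}\Big)dx .
\end{align*}
Since $p_i^+\ge q_i$, both terms of the last integrand have the sign of $p_i^+-p_i$ or vanish. The first thus has a nonnegative integral. In the second, the factor $q_i/(p_i^+x(1+x))$ is bounded below on $\mathcal K$, so its integral is at least a constant times $(p_i^+-p_i)^2$.
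\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

\begin{proof}
Let $p(t)$ be the orbit of \eqref{eq:scalar}. It lies in $\mathcal K$ for $t\ge1$, so it has a limit point $p_*$, and $v_t=V(p(t))-V(p_*)$ decreases to $0$. If some $v_t$ vanishes, the orbit is constant from then on, by Proposition~\ref{prop:potential}. Assume that this does not happen.

Since $V$ is analytic, the {\L}ojasiewicz inequality (see \cite{AMA}) provides $\theta\in(0,1)$, $c'>0$ and a ball around $p_*$ on which $|\nabla V|\ge c'|V-V(p_*)|^\theta$. While $p(t)$ is in this ball, concavity and Proposition~\ref{prop:potential} give
\[
v_t^{1-\theta}-v_{t+1}^{1-\theta}\ge(1-\theta)\,v_t^{-\theta}(v_t-v_{t+1})\ge(1-\theta)\,c'c^2\,|p(t+1)-p(t)| .
\]
Sum this from a time at which $|p(t)-p_*|$ and $v_t$ are both small. The orbit then never leaves the ball and has finite length. Its limit is a fixed point by continuity, hence a stationary equilibrium.
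\end{proof}

\section{\textbf{Undecidability for Two Players}}\label{sec:und}

We now state our main result.

\begin{theorem}\label{thm:undecidable}
There exist
\begin{itemize}
\item a two-player game with rational coefficients, $Q_1,Q_2\succ0$, $B_1=B_2$, $R_1=R_2=I$ and $A^4=0$;
\item a rational fixed point $P_\infty$ of its Riccati recursion;
\item an undecidable set $\cH$ of positive integers;
\item a computable map from positive integers $\nu$ to rational positive definite terminal costs $P_0(\nu)$;
\end{itemize}
such that the recursion started at $P_0(\nu)$ has the following properties.
\begin{enumerate}
\item[(i)] It is well defined and bounded, and any product of four of the matrices $T_t$ is zero.
\item[(ii)] If $\nu\in\cH$, then $P_t\to P_\infty$.
\item[(iii)] If $\nu\notin\cH$, then neither $P_t$ nor $K_t$ converges. Moreover, $P_t$ stays at distance more than $\delta$ from $P_\infty$, where $\delta>0$ does not depend on $\nu$.
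\end{enumerate}
In particular, no algorithm decides whether the Riccati recursion of an LQ game converges.
\end{theorem}

\begin{remark}
Take $\delta$ rational. No computable function $\tau$ is such that $P_{\tau(\nu)}$ is within $\delta$ of $P_\infty$ for all $\nu\in\cH$. Otherwise, computing $P_{\tau(\nu)}$ in rational arithmetic would decide $\cH$.
\end{remark}

\subsection{Reformulation of the recursion}

We first isolate a class of maps that the recursion iterates exactly.

\begin{definition}
A \textbf{resolvent map} is a map between spaces of real matrices of the form
\[
\Phi(F)=E+C^\top(I+F^\top F)^{-1}G,
\]
where $E$, $C$ and $G$ are rational matrices of compatible sizes.
\end{definition}

Fix a resolvent map $\Phi$ from $\RR^{\ell\times n}$ to itself, so that $C$ is $n\times\ell$ and $G$ is $n\times n$. Choose an integer $h>0$ with $h^2>\frac52+2\|G\|^2$, and set $\Delta=hE-2h^3C^\top G$. The state has four blocks, of sizes $\ell,n,n,n$. We take $R_1=R_2=I$ and
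\begin{equation}\label{eq:game}
A=\begin{pmatrix}0&0&0&0\\4h^3C&0&0&0\\0&I&0&0\\0&0&I&0\end{pmatrix},\quad
B_1=B_2=\begin{pmatrix}I&0\\0&I\\0&0\\0&0\end{pmatrix},\quad
J(H)=\begin{pmatrix}0&0&H&0\\0&0&0&G\\H^\top&0&0&0\\0&G^\top&0&0\end{pmatrix},
\end{equation}
the last formula being a notation for $H\in\RR^{\ell\times n}$. The running costs are given by
\begin{equation}\label{eq:Q}
\bar Q=\diag\big(I+\Delta\Delta^\top,\ (h^2-\tfrac52)I-G^\top G,\ I,\ I\big),\qquad\tilde Q=J(\Delta).
\end{equation}
For $F\in\RR^{\ell\times n}$, the terminal costs are given by
\begin{equation}\label{eq:P0}
\bar P_0=\diag\big(I+h^2FF^\top,\ (h^2-\tfrac12)I+h^2F^\top F,\ 2I+G^\top G,\ I\big),\qquad\tilde P_0=J(hF).
\end{equation}

\begin{proposition}\label{prop:embed}
The game \eqref{eq:game}--\eqref{eq:P0} satisfies Assumption~\ref{as}, with $P_0^i\succ0$, and has property (i) of Theorem~\ref{thm:undecidable}. For all $t$,
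\[
\tilde P_t=J(H_t),\qquad H_t=h\,\Phi^{\lceil t/2\rceil}(F),
\]
and $H_t$ is a block of $K_t^1$. For $t\ge2$, $\bar P_t$ is a fixed continuous rational function of $(H_{t-1},H_{t-2})$.
\end{proposition}

\begin{proof}
The matrices $\bar Q\pm\tilde Q$ and $\bar P_0\pm\tilde P_0$ decouple along the pairs of blocks $(1,3)$ and $(2,4)$. In each pair, the lower diagonal block is $\succeq I$. Its Schur complement is $\succeq I$ in the first pair, and $\succeq(h^2-\frac52-2\|G\|^2)I$ in the second. So these four matrices are positive definite, and Lemma~\ref{lem:wp} applies with $S=\diag(I,I,0,0)$.

Suppose that $\bar P_t=\diag(U_t,Z_t,2I+G^\top G,I)$ and $\tilde P_t=J(H_t)$, as is the case for $t=0$. Put $M_t=(I+2Z_t)^{-1}$. By \eqref{eq:T}, the only nonzero blocks of $T=T_t$ are
\[
T_{21}=4h^3M_tC,\qquad T_{32}=T_{43}=I .
\]
Any product of four matrices of this shape vanishes. For any matrix $W$, the block $(j,k)$ of $T^\top WT$ is $T_{j+1,j}^\top W_{j+1,k+1}T_{k+1,k}$, and is zero if $j=4$ or $k=4$.

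Since $\tilde P_tS\tilde P_t=\diag(0,0,H_t^\top H_t,G^\top G)$, the bracket in \eqref{eq:mean} equals
\[
\diag\big(U_t+U_t^2,\ Z_t+Z_t^2,\ 2I+G^\top G+H_t^\top H_t,\ I+G^\top G\big).
\]
Thus $\bar P_{t+1}$ has the same form as $\bar P_t$. Using $M_t(Z_t+Z_t^2)M_t=\frac14(I-M_t^2)$, we find
\begin{equation}\label{eq:UZ}
U_{t+1}=I+\Delta\Delta^\top+4h^6C^\top(I-M_t^2)C,\qquad Z_{t+1}=(h^2-\tfrac12)I+H_t^\top H_t .
\end{equation}

The bracket in \eqref{eq:dev} has the block $(I+U_t)H_t$ in position $(1,3)$, the block $(I+Z_t)G$ in position $(2,4)$, their transposes, and nothing else. Conjugation by $T$ removes the first and moves the second to position $(1,3)$. Since $M_t(I+Z_t)=\frac12(I+M_t)$, we get $\tilde P_{t+1}=J(H_{t+1})$ with
\begin{equation}\label{eq:H}
H_{t+1}=\Delta+2h^3C^\top(I+M_t)G=hE+2h^3C^\top M_tG .
\end{equation}

Set $H_{-1}=H_0=hF$. By \eqref{eq:P0} and \eqref{eq:UZ}, we have $2h^2M_t=(I+h^{-2}H_{t-1}^\top H_{t-1})^{-1}$ for all $t\ge0$. Then \eqref{eq:H} reads $H_{t+1}=h\Phi(H_{t-1}/h)$, which proves the formula for $H_t$.

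The map $\Phi$ is bounded, so \eqref{eq:UZ} gives the boundedness of $P_t$, as well as the last assertion. Finally, the block $(1,2)$ of $K_t^1=B_1^\top P_t^1T_t$ is $H_tT_{32}=H_t$.
\end{proof}

\subsection{Networks}\label{sec:net}

We program resolvent maps through networks with the activation function
\[
\phi(\xi)=\frac{1+\xi^2}{2+\xi^2}.
\]

\begin{definition}
A \textbf{layer} is a map between Euclidean spaces of the form
\[
x\mapsto b+W\big(\phi(\alpha_a+\beta_ax_a)\big)_a,
\]
where all parameters are rational, each $\beta_a\neq0$, and each column of $W$ has at most two nonzero entries. A \textbf{network} is a finite composition of layers.
\end{definition}

The next two propositions are proved in Section~\ref{sec:proofs}.

\begin{proposition}[Networks are resolvent maps]\label{prop:net}
Let $\sN:\RR^3\to\RR^3$ be a network. There are a resolvent map $\Phi$ from a matrix space to itself, an integer $r\ge1$, an affine map $\rho$, and a continuous rational map $\iota$ with rational coefficients, such that
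\[
\rho\big(\Phi^j(\iota(x))\big)=\sN^{\lceil j/r\rceil}(x)\qquad\text{for all }x\in\RR^3,\ j\ge0 .
\]
Moreover, if $\sN^k(x)\to x_\infty$, then $\Phi^j(\iota(x))\to\iota(x_\infty)$.
\end{proposition}

\begin{proposition}[An undecidable network]\label{prop:machine}
There are a network $\sN:\RR^3\to\RR^3$, a rational point $x_\infty$ and an undecidable set $\cH$ with the following property. Let $x(\nu)=(1,2^{-\nu},1)$. If $\nu\in\cH$, then $\sN^k(x(\nu))\to x_\infty$. If $\nu\notin\cH$, this sequence does not converge, and it stays at distance at least $3/4$ from $x_\infty$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:undecidable}}

\begin{proof}
Take $\sN$ from Proposition~\ref{prop:machine}, and take $\Phi,\rho,\iota$ from Proposition~\ref{prop:net}. Consider the game \eqref{eq:game}--\eqref{eq:Q}, which does not depend on $\nu$. Let $P_0(\nu)$ be given by \eqref{eq:P0} with $F=\iota(x(\nu))$. It is rational and computable from $\nu$. Property (i) is part of Proposition~\ref{prop:embed}.

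If $\nu\in\cH$, then $H_t\to H_\infty:=h\,\iota(x_\infty)$. By Proposition~\ref{prop:embed}, $P_t$ converges to a rational limit $P_\infty$ that does not depend on $\nu$. It is a fixed point by continuity.

If $\nu\notin\cH$, then $\rho(H_t/h)$ runs through the terms of the sequence $\sN^k(x(\nu))$. It does not converge, and it stays at distance at least $3/4$ from $\rho(H_\infty/h)=x_\infty$. Since $\rho$ is affine and $H_t$ is a block of both $\tilde P_t$ and $K_t^1$, property (iii) follows.
\end{proof}

\section{\textbf{Proofs of the technical results from Section~\ref{sec:net}}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:net}}

A resolvent map cannot simply use a number twice, because this creates off-diagonal entries. The following identity produces two uncoupled copies instead.

\begin{lemma}\label{lem:copy}
For $\xi\in\RR$, let $L(\xi)=\frac14(3,\ 5\xi)\in\RR^{1\times2}$. Let $D=\diag(\frac53,1)$ and
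\[
L'(\xi)=-\diag(\tfrac{25}9,0)+D\big(I+L(\xi)^\top L(\xi)\big)^{-1}D .
\]
Then $\big(I+L'(\xi)^\top L'(\xi)\big)^{-1}=\phi(\xi)I_2$.
\end{lemma}

\begin{proof}
The Sherman--Morrison formula gives
\[
(I+L^\top L)^{-1}=I-\frac1{25(1+\xi^2)}\begin{pmatrix}9&15\xi\\15\xi&25\xi^2\end{pmatrix},
\qquad\text{so}\qquad
L'=\frac1{1+\xi^2}\begin{pmatrix}-1&-\xi\\-\xi&1\end{pmatrix}.
\]
Hence $L'^\top L'=I_2/(1+\xi^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Arrange the layers of $\sN$ in a cycle, and follow the arguments $\xi_a=\alpha_a+\beta_ax_a$ of $\phi$ from one layer to the next. Each passage has the form $\xi\mapsto b+W\phi(\xi)$, with $\phi$ applied coordinatewise and at most two nonzero entries in each column of $W$. Encode the vector $\xi$ by the matrix $\mathbf L(\xi)=\bigoplus_aL(\xi_a)$.

By Lemma~\ref{lem:copy}, a first resolvent map sends $\mathbf L(\xi)$ to $F'=\bigoplus_aL'(\xi_a)$, and
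\[
Y:=(I+F'^\top F')^{-1}=\bigoplus_a\phi(\xi_a)I_2 .
\]
To each nonzero entry $W_{va}$, assign its own standard basis vector $e_{va}$ in the $a$-th block of $Y$. Set
\[
c_v=\tfrac54\sum_aW_{va}e_{va},\qquad g_v=\sum_ae_{va},
\]
where the sums run over the nonzero entries of row $v$. Since $Y$ is diagonal, $c_v^\top Yg_{v'}$ vanishes for $v\ne v'$, and equals $\frac54(W\phi(\xi))_v$ for $v=v'$. Let $C$ have the columns $c_1,c_2,\dots$, and let $G$ have the columns $0,g_1,0,g_2,\dots$. Then
\[
\mathbf L(b)+C^\top YG=\mathbf L\big(b+W\phi(\xi)\big).
\]
So each passage is a composition of two resolvent maps.

We obtain resolvent maps $\Phi_0,\dots,\Phi_{r-1}$, with coefficients $(E_m,C_m,G_m)$, whose composition encodes $\sN$. Given $x$, let $F^{(0)}$ encode the arguments of the first layer, and set $F^{(j+1)}=\Phi_{j\bmod r}(F^{(j)})$. Then $F^{(rk)}$ encodes $\sN^k(x)$. Since the $\beta_a$ are nonzero, $\sN^k(x)$ is an affine function of $F^{(rk)}$.

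Put $\iota(x)=\bigoplus_{m=0}^{r-1}F^{(m)}$. With block indices taken modulo $r$, define $\Phi$ by placing $C_m$ and $G_m$ in position $(m,m+1)$, and $E_m$ in position $(m+1,m+1)$. This map sends $\bigoplus_mF_m$ to $\bigoplus_m\Phi_{m-1}(F_{m-1})$. By induction, the diagonal blocks of $\Phi^j(\iota(x))$ are $F^{(j)},\dots,F^{(j+r-1)}$, each in the position given by its index modulo $r$.

The block in position $0$ is $F^{(r\lceil j/r\rceil)}$, which defines $\rho$. Every block is also the corresponding block of $\iota(\sN^k(x))$ for some $k\ge\lfloor j/r\rfloor$. This gives the statement on limits.
\end{proof}

\subsection{Approximation by networks}

In the rest of this section, points of $\RR^3$ are written $(y,z_1,z_2)$. Convergence of maps means locally uniform convergence of all derivatives.

\begin{lemma}\label{lem:approx}
Every polynomial map on $\RR^3$ with rational coefficients is a limit of networks. If some of its components are each given as a multiple of $z_1$ or of $z_2$, the corresponding components of the networks can be made to vanish on the same plane $\{z_i=0\}$.
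\end{lemma}

\begin{proof}
For rational $\eta>0$, set
\[
\psi_\eta(\xi)=\frac9{2\eta}\Big(\phi(1+\eta\xi)-\frac23\Big),\qquad
\chi_\eta(\xi)=\frac4{\eta^2}\Big(\phi(\eta\xi)-\frac12\Big).
\]
Then $\psi_\eta(0)=0$. As $\eta\to0$, we have $\psi_\eta(\xi)\to\xi$ and $\chi_\eta(\xi)\to\xi^2$.

Call a map \emph{elementary} if it has the form $x\mapsto b+W(x_a^{n_a})_a$, with $n_a\in\{1,2\}$, rational $b$ and $W$, and at most two nonzero entries in each column of $W$. Elementary maps can duplicate coordinates, carry them along and form affine combinations. They can also multiply, since $4uv=(u+v)^2-(u-v)^2$. Hence every rational polynomial map is a composition of elementary maps. Replacing $x_a$ by $\psi_\eta(x_a)$ and $x_a^2$ by $\chi_\eta(x_a)$ turns each of them into a layer. The resulting network converges to the polynomial map as $\eta\to0$.

For a component $z_i\pi$, first compute $u=\pi$, together with a copy $v$ of $z_i$ obtained only by duplicating and carrying. Use the last two elementary maps to multiply $u$ and $v$. In the network, $v$ vanishes when $z_i=0$, because $\psi_\eta(0)=0$. The output
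\[
\tfrac14\big[\chi_\eta\big(\psi_\eta(u)+\psi_\eta(v)\big)-\chi_\eta\big(\psi_\eta(u)-\psi_\eta(v)\big)\big]
\]
then vanishes too.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $f_0,f_1,f_2$ be smooth functions on $\RR^3$ that take rational values at the points $(s,0,0)$, $s=1,\dots,\bar s$. Let $\mathcal B$ be compact and $\epsilon>0$. There is a network $\sN=(g_0,\ z_1g_1,\ z_2g_2)$, with smooth $g_j$, such that for $j=0,1,2$,
\begin{equation}\label{eq:close}
|g_j-f_j|+|\nabla(g_j-f_j)|\le\epsilon\ \text{ on }\mathcal B,\qquad g_j(s,0,0)=f_j(s,0,0)\ \text{ for all }s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_s(y)$ be the Lagrange polynomials for the nodes $1,\dots,\bar s$. By Weierstrass' theorem in $C^1$, followed by a small correction with the $\Lambda_s$, there are rational polynomials $\pi_j$ that satisfy \eqref{eq:close} with $\epsilon/2$.

Apply Lemma~\ref{lem:approx} to the map with components $\pi_0$, $\Lambda_s$, $z_i\pi_i$ and $z_i\Lambda_s$. The components of the networks can be written as $\pi_0^\eta$, $\Lambda^\eta_{s,0}$, $z_i\pi_i^\eta$ and $z_i\Lambda_{s,i}^\eta$. Indeed, a smooth function that vanishes on $\{z_i=0\}$ is $z_i$ times an average of its derivative in $z_i$. This also shows that $\pi_j^\eta\to\pi_j$ and $\Lambda_{s,j}^\eta\to\Lambda_s$. The values of these functions at the points $(s',0,0)$ are rational, being values or derivatives of rational functions with rational coefficients.

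Set $g_j=\pi_j^\eta+\sum_s\lambda_{s,j}\Lambda_{s,j}^\eta$. For each $j$, the equalities in \eqref{eq:close} form a rational linear system in $(\lambda_{s,j})_s$. Its matrix tends to the identity and its right-hand side tends to zero. For small $\eta$ it has a small rational solution, and \eqref{eq:close} holds. Each component of the approximating network enters only one output. These linear combinations can therefore be absorbed into its last layer.
\end{proof}

\subsection{A two-counter machine}

A two-counter machine has states $1,\dots,\bar s$ and nonnegative integer counters $c_1,c_2$. The current state and the set of counters that are zero determine the next state and integer increments $\Delta_1,\Delta_2$. We need a machine whose counters are seldom small.

\begin{lemma}\label{lem:counter}
There are a two-counter machine, an absorbing state $\bar s$, an undecidable set $\cH$ and a constant $\kappa$ such that the run from $(s,c_1,c_2)=(1,\nu,0)$ has the following properties.
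\begin{enumerate}
\item[(a)] If $\nu\in\cH$, it reaches $\bar s$ and both counters tend to infinity. Otherwise it never reaches $\bar s$, and its state changes infinitely often.
\item[(b)] For $i=1,2$, the sum of $2^{-c_1}+2^{-c_2}$ over any time interval on which $c_i>0$ is at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a register machine with an undecidable halting set \cite{Min}. Encode its registers as the exponents of distinct primes in one positive integer $n$, and let $m$ be the product of these primes. One instruction then maps $(\sigma,n)$ to $(\sigma',an)$. The next instruction $\sigma'$ and the rational $a>0$ depend only on $\sigma$ and on $e=n\bmod m$. The number $an$ is an integer for every positive $n$ in this residue class, so $am$ and $ae$ are integers. Let $\cH$ be the set of $\nu$ for which the run from $n=\nu$ halts.

Starting from $(c_1,c_2)=(n,0)$, we carry out one instruction in two sweeps. The state records $\sigma$, the sweep, and a residue modulo $m$ that starts at $0$.
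\begin{itemize}
\item \emph{First sweep.} While $c_1>0$, decrease $c_1$ by $1$ and advance the residue. Increase $c_2$ by $1$ whenever the residue returns to $0$. When $c_1=0$, the residue is $e$ and $c_2=\lfloor n/m\rfloor$. Add $ae$ to $c_1$ and pass to the second sweep.
\item \emph{Second sweep.} While $c_2>0$, decrease $c_2$ by $1$ and add $am$ to $c_1$. When $c_2=0$, we have $c_1=an$. Pass to the first sweep of $\sigma'$, or to $\bar s$ if $\sigma'$ is the halting instruction.
\end{itemize}
In state $\bar s$, increase both counters by $1$ at each step. Property (a) is then clear.

During a sweep, one counter takes each value at most once, and the other takes each value at most $m$ times. The same holds in state $\bar s$. So the sum of $2^{-c_1}+2^{-c_2}$ over any one of these phases is at most $2+2m$. Sweep $i$ ends at a time when $c_i=0$, so an interval on which $c_i>0$ meets at most two phases. Property (b) holds with $\kappa=4+4m$.
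\end{proof}

\subsection{Proof of Proposition~\ref{prop:machine}}

\begin{proof}
We represent the state $s$ by $y\approx s$, and the counter $c_i$ by $z_i\approx2^{-c_i}$. To each state $s$ and each set of zero counters, attach the box
\[
[s-\tfrac14,s+\tfrac14]\times I_1\times I_2,\qquad
I_i=[0.8,\,1.2]\ \text{ if }c_i=0,\qquad I_i=[0,\,0.6]\ \text{ if }c_i>0 .
\]
These boxes are disjoint. Let $\mathcal B$ be their union. On each box, let $f_0$ be the next state, and for $i=1,2$ let
\[
f_i=2^{-\Delta_i}/z_i\ \text{ if }c_i=0,\qquad f_i=2^{-\Delta_i}\ \text{ if }c_i>0 .
\]
Extend these functions smoothly to $\RR^3$. Let $\mu>0$ be the minimum of $f_1$ and $f_2$ on $\mathcal B$. Take $\sN=(g_0,z_1g_1,z_2g_2)$ from Lemma~\ref{lem:interp}, with
\[
\epsilon=\min\Big\{\frac1{24},\ \frac{\mu}{20(3\kappa+6)}\Big\}.
\]

On a box attached to $s$, put $\omega=|y-s|+z_1+z_2$, so that $\omega<3$. We have
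\begin{equation}\label{eq:err}
|g_j-f_j|\le2\epsilon\omega,\qquad j=0,1,2 .
\end{equation}
On the box that contains $(s,0,0)$, this follows from \eqref{eq:close} and the mean value theorem. On the other boxes it holds because $\omega\ge0.8$.

Let $(s_k,c_{1,k},c_{2,k})$ be the run of the machine on input $\nu$. Write $\sN^k(x(\nu))=(y_k,z_{1,k},z_{2,k})$ and $r_{i,k}=2^{c_{i,k}}z_{i,k}$. We claim that, for all $k$,
\begin{equation}\label{eq:ind}
|y_k-s_k|\le\tfrac14,\qquad|r_{i,k}-1|\le\tfrac15\quad(i=1,2).
\end{equation}
Both quantities vanish at $k=0$. Suppose that \eqref{eq:ind} holds up to time $k$. At each time $j\le k$, the orbit then lies in the box of the current configuration. Let $\omega_j$ be the corresponding value of $\omega$. By \eqref{eq:err},
\begin{equation}\label{eq:y}
|y_{j+1}-s_{j+1}|\le2\epsilon\omega_j\le\tfrac14 ,
\end{equation}
which is the first bound at time $k+1$.

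For the second, fix $i$, and let $\gamma_j$ be the value of $g_i/f_i$ at time $j$. By the definition of $f_i$,
\[
r_{i,j+1}=\gamma_j\ \text{ if }c_{i,j}=0,\qquad r_{i,j+1}=\gamma_j\,r_{i,j}\ \text{ if }c_{i,j}>0 .
\]
Thus the accumulated error is erased whenever the counter vanishes. Let $k_0$ be the last time $j\le k$ with $c_{i,j}=0$, or $k_0=0$ if there is none. Then $r_{i,k+1}=\prod_{j=k_0}^k\gamma_j$.

Set $\Omega=\sum_{j=k_0}^k\omega_j$. By \eqref{eq:ind}, \eqref{eq:y} and Lemma~\ref{lem:counter}(b),
\[
\Omega\le\tfrac14+2\epsilon\Omega+1.2\sum_{j=k_0}^k\big(2^{-c_{1,j}}+2^{-c_{2,j}}\big)\le\tfrac14+\tfrac12\Omega+1.2(\kappa+2),
\]
so $\Omega\le3\kappa+6$. By \eqref{eq:err}, $\sum_{j=k_0}^k|\gamma_j-1|\le2\epsilon\Omega/\mu\le\frac1{10}$. Hence $|r_{i,k+1}-1|\le\exp(\frac1{10})-1\le\frac15$, and the claim follows.

Let $x_\infty=(\bar s,0,0)$. If $\nu\in\cH$, both counters tend to infinity, so $z_{1,k}$ and $z_{2,k}$ tend to $0$. For large $k$, \eqref{eq:y} gives
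\[
|y_{k+1}-\bar s|\le\tfrac1{12}\big(|y_k-\bar s|+z_{1,k}+z_{2,k}\big),
\]
so $y_k\to\bar s$. If $\nu\notin\cH$, the integer $s_k$ changes infinitely often and never equals $\bar s$. By \eqref{eq:ind}, $y_k$ does not converge, and $|y_k-\bar s|\ge3/4$ for all $k$.
\end{proof}

\section{\textbf{Explicit Examples}}\label{sec:examples}

We close with two small games, which can be checked by hand. They prove the existence of the periodic equilibria and of the bounded non-convergent orbits that were observed numerically in \cite{SHK}.

\subsection{A cycle in dimension two}

Take two players with $B_i=R_i=I$, $Q_i=\frac12I$, and
\[
A=\begin{pmatrix}0&2\\2&0\end{pmatrix},\qquad P_0^1=\diag(1,2),\qquad P_0^2=\diag(2,1).
\]
Then $T_0=A/4$, and \eqref{eq:ric} gives $P_1^1=\frac12I+\frac14\diag(6,2)=P_0^2$. In the same way, $P_1^2=P_0^1$. The recursion has period two, so the hypothesis $d=1$ in Theorem~\ref{thm:scalar} cannot be relaxed to $d\le2$.

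\subsection{Chaos in dimension four}

Apply Proposition~\ref{prop:embed} with $\ell=n=1$, $E=-3$, $C=15$, $G=1$ and $h=3$. Both players control the first two coordinates, and
\[
A=\begin{pmatrix}0&0&0&0\\1620&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad
Q_{1,2}=\begin{pmatrix}1+819^2&0&\mp819&0\\0&11/2&0&\pm1\\\mp819&0&1&0\\0&\pm1&0&1\end{pmatrix}.
\]
The recursion iterates the map $\Phi(F)=-3+15/(1+F^2)$. This map sends $[-3,12]$ into itself, and
\[
-2\ \mapsto\ 0\ \mapsto\ 12\ \mapsto\ -\tfrac{84}{29}<-2 .
\]
The theorem of Li and Yorke \cite{LY} applies to any continuous self-map of an interval that has a point with $\Phi^3(F)\le F<\Phi(F)<\Phi^2(F)$. It provides periodic points of every minimal period, and uncountably many points that are not asymptotically periodic. This single game therefore has periodic Nash equilibria of minimal period $2k$ for every $k\ge2$. For uncountably many terminal costs, its recursion is bounded and approaches no cycle.

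\end{document}
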